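\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem-non}{Main Theorem}
\newtheorem*{question-non}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hol}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}

\begin{document}

\title[Weighted Blowups and Rigid Manifolds]{Weighted Blowups and Rigid Complex
Manifolds of Kodaira Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer and Gleissner obtained rigid manifolds of Kodaira dimension $1$ in all
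dimensions $n\geq 3$ by resolving a quotient of a product of Fermat cubics with
the Klein quartic. We give a short proof of their theorem. The first order
deformations of the quotient and of its resolution both inject into those of the
smooth locus, and the smooth locus has none. No toric geometry or character
theory is needed.
\end{abstract}

\maketitle

\section*{Introduction}

If a compact complex manifold $X$ satisfies $H^1(X,\Theta_X)=0$, then all its
small deformations are trivial, i.e.\ $X$ is \emph{rigid}. In \cite{BC18} Bauer
and Catanese showed that in every dimension $n\geq 3$ all Kodaira dimensions
other than $1$ are attained by rigid manifolds. This left the following

\begin{question-non}
Is Kodaira dimension $1$ attained as well?
\end{question-non}

Bauer and Gleissner \cite{BG20} proved that it is. They let the non-abelian group
$G$ of order $21$ act on the Fermat cubic $F$ and on the Klein quartic $Q$ (the
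actions are written out in Section \ref{sec:quot}) and established:

\begin{theorem-non}
For every $n\geq 3$ the variety $X_n=(F^{n-1}\times Q)/G$ is infinitesimally
rigid, and it has a projective resolution $\rho\colon \hat X_n\to X_n$ with
\begin{enumerate}
\item $H^1(\hat X_n,\Theta_{\hat X_n})=0$,
\item $\kappa(\hat X_n)=1$.
\end{enumerate}
In particular, infinitesimally rigid projective manifolds of Kodaira dimension
$1$ exist in all dimensions $n\geq 3$.
\end{theorem-non}

The purpose of this note is a simpler proof of this theorem.

The main effort in \cite{BG20} goes into the two identities
$\rho_*\Theta_{\hat X_n}=\Theta_{X_n}$ and $R^1\rho_*\Theta_{\hat X_n}=0$. They
are obtained from toric Euler sequences, a reflexivity criterion in terms of
lattice points of polyhedra, Demazure vanishing and Serre duality on an
exceptional divisor. Bauer, Gleissner and Kotonski \cite{BGK22} extended the
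toric method to further examples. They also showed that singularities cannot be
avoided on products of this shape, if the action is diagonal and faithful on each
factor.

We need neither identity. Instead of pushing forward to $X_n$, we restrict to its
smooth locus $X_n^\circ$, which is also an open subset of $\hat X_n$, and show
\[
H^1(\hat X_n,\Theta)\hookrightarrow H^1(X_n^\circ,\Theta)
= H^1(F^{n-1}\times Q,\Theta)^G=0 .
\]
The gain is that the injectivity only asks for certain bundles on the exceptional
divisors to have no \emph{global sections}. This can be tested one divisor at a
time, on projective spaces which sweep out the divisor, and there it is a
comparison of degrees. The same test gives the Kodaira dimension.

The varieties $X_n$, the local form of the resolution and the use of K\"unneth's
formula are taken from \cite{BG20}, but we use no result of that paper. Passing
to the smooth locus and arguing by depth is Schlessinger's idea \cite{Sch71}.
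Lemma \ref{poles} is a form of the standard way to prove vanishing of local
cohomology along an exceptional divisor, see \cite{BW74,Wah75} for surfaces.
Resolutions by chains of weighted blowups like ours also appear, in a deformation
theoretic context, in \cite{Kol06}. Our contribution is to observe that these
tools combine to replace the toric part of the proof.

Section \ref{sec:open} collects three facts on restriction to open subsets. In
Sections \ref{sec:quot} and \ref{sec:smooth} we determine the singularities of
$X_n$ and treat its smooth locus. Section \ref{sec:res} contains the resolution
and the proof of the Main Theorem.

\section{Rigidity and restriction to open subsets}\label{sec:open}

We work with complex algebraic varieties and the Zariski topology. On projective
varieties this gives the same coherent cohomology as the analytic topology, by
GAGA. The smooth locus of $X$ is denoted by $X^\circ$. For a smooth variety $M$
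we write $R(M):=\bigoplus_{m\geq0}H^0(M,\omega_M^{\otimes m})$. If $M$ is
projective, then $\kappa(M)=1$ means that $R(M)$ has transcendence degree $2$
over $\CC$.

\begin{definition}
A normal projective variety $X$ is \emph{infinitesimally rigid} if
$\Ext^1(\Omega^1_X,\hol_X)=0$.
\end{definition}

This space contains $H^1(X,\Theta_X)$, with equality if $X$ is smooth.

\begin{rem}\label{depth}
Let $\sE$ be a vector bundle on a smooth variety $M$ of dimension $n\geq 3$ and
let $Z\subset M$ be finite. Since $\sE$ has depth $n$ at the points of $Z$, we
have $H^i_Z(M,\sE)=0$ for $i<n$, see \cite[Theorem 3.8]{Gro67}. Hence
$H^i(M,\sE)\to H^i(M\setminus Z,\sE)$ is bijective for $i=0,1$.
\end{rem}

\begin{lemma}\label{ext}
For a normal variety $X$, the restriction map
\[
\Ext^1(\Omega^1_X,\hol_X)\to \Ext^1(\Omega^1_{X^\circ},\hol_{X^\circ})
=H^1(X^\circ,\Theta)
\]
is injective.
\end{lemma}

\begin{proof}
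Let $j\colon X^\circ\to X$ be the inclusion and suppose that an extension
$0\to\hol_X\to\mathcal F\to\Omega^1_X\to0$ splits over $X^\circ$. A retraction
$\mathcal F|_{X^\circ}\to\hol_{X^\circ}$ induces a map
$\mathcal F\to j_*\hol_{X^\circ}=\hol_X$, which is a retraction on all of $X$.
\end{proof}

\begin{lemma}\label{poles}
Let $M$ be a smooth variety, $D\subset M$ a smooth divisor with normal bundle $N$,
and $\sE$ a vector bundle on $M$ such that
\begin{equation}\label{neg}
H^0(D,\sE|_D\otimes N^{\otimes k})=0\qquad\text{for all } k\geq1 .
\end{equation}
Then $H^i(M,\sE)\to H^i(M\setminus D,\sE)$ is bijective for $i=0$ and injective
for $i=1$.
\end{lemma}

\begin{proof}
By the exact sequences
\[
0\to\sE((k-1)D)\to\sE(kD)\to\sE|_D\otimes N^{\otimes k}\to0 ,\qquad k\geq 1,
\]
each map $H^i(M,\sE((k-1)D))\to H^i(M,\sE(kD))$ is bijective for $i=0$ and
injective for $i=1$. The inclusion $j\colon M\setminus D\to M$ is an affine
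morphism and cohomology commutes with direct limits, so
\[
H^i(M\setminus D,\sE)=H^i(M,j_*j^*\sE)=\varinjlim_k H^i(M,\sE(kD)).\qedhere
\]
\end{proof}

\section{The singularities of $X_n$}\label{sec:quot}

Put $\epsilon:=e^{2\pi i/3}$, $\zeta:=e^{2\pi i/7}$ and
\[
F:=\CC/(\ZZ+\ZZ\epsilon),\qquad
Q:=\{x_0^3x_1+x_1^3x_2+x_2^3x_0=0\}\subset\PP^2 .
\]
The group $G=\langle s,t\mid s^3=t^7=1,\ sts^{-1}=t^4\rangle$ acts faithfully on
both curves by
\begin{align*}
s(z)&=\epsilon z, & s(x_0:x_1:x_2)&=(x_1:x_2:x_0),\\
t(z)&=z+\tfrac{1+3\epsilon}{7}, &
t(x_0:x_1:x_2)&=(\zeta^4x_0:\zeta^2x_1:\zeta x_2).
\end{align*}
From now on $n\geq3$. We let $G$ act diagonally on $A:=F^{n-1}$ and on
$Y:=A\times Q$. The quotient $X_n:=Y/G$ is a normal projective variety.

For coprime integers $0<a<r$, a singularity is \emph{of type}
$\frac1r(1,\dots,1,a)$ if it is analytically isomorphic to the origin of
$\CC^n/\mu_r$, where an $r$-th root of unity $\xi$ acts on
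$(x,y)\in\CC^{n-1}\times\CC$ by $(\xi x,\xi^ay)$.

\begin{proposition}\label{sing}
The set $Z\subset Y$ of points with non-trivial stabilizer is finite. Its points
map to singularities of type $\frac13(1,\dots,1,a)$ with $a\in\{1,2\}$, and
$Y\setminus Z\to X_n^\circ$ is an \'etale $G$-cover.
\end{proposition}

\begin{proof}
The subgroup $\langle t\rangle$ acts freely on $A$. So a non-trivial stabilizer
has order $3$ and a generator of the form $t^js$. This element acts by $\epsilon$
on the tangent space of $A$. Having order $3$ on $Q$, it acts by $\epsilon$ or
$\epsilon^2$ on the tangent line of $Q$. All claims follow, because the action of
a finite group is linear in suitable analytic coordinates at a fixed point.
\end{proof}

\section{Rigidity of the smooth locus}\label{sec:smooth}

\begin{proposition}\label{smooth}
We have $H^1(X_n^\circ,\Theta)=0$, and $R(X_n^\circ)$ has transcendence degree
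$2$.
\end{proposition}

\begin{proof}
Proposition \ref{sing} and Remark \ref{depth} give
\[
H^1(X_n^\circ,\Theta)=H^1(Y\setminus Z,\Theta)^G=H^1(Y,\Theta_Y)^G
\]
and likewise $R(X_n^\circ)=R(Y)^G$. Since $\omega_A$ is trivial and $Q$ has genus
$3$, the ring $R(Y)\simeq R(Q)$ has transcendence degree $2$. It is integral over
$R(Y)^G$, which proves the second claim.

Let $W:=H^0(A,\Theta_A)$. As $H^0(Q,\Theta_Q)=0$, K\"unneth's formula yields a
decomposition of $G$-modules
\[
H^1(Y,\Theta_Y)=\big(W\otimes H^1(A,\hol_A)\big)\oplus
\big(W\otimes H^1(Q,\hol_Q)\big)\oplus H^1(Q,\Theta_Q).
\]
The first summand is spanned by the Dolbeault classes
$\frac{\partial}{\partial z_i}\otimes d\bar z_j$. Pullback by $s$ multiplies each
of them by $\epsilon^{-1}\bar\epsilon=\epsilon\neq1$.

For the other two summands we use $t$, which acts trivially on $W$. By Serre
duality it suffices to see that $t$ has no invariants in $H^0(Q,\omega_Q)$ and
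$H^0(Q,\omega_Q^{\otimes2})$. Adjunction identifies these spaces with the linear
and the quadratic forms in $x_0,x_1,x_2$. The identification is $t$-equivariant,
because $\operatorname{diag}(\zeta^4,\zeta^2,\zeta)$ has determinant $1$ and
fixes the equation of $Q$. The monomials
\[
x_0,\ x_1,\ x_2,\qquad x_0^2,\ x_1^2,\ x_2^2,\qquad x_0x_1,\ x_0x_2,\ x_1x_2
\]
are eigenvectors with eigenvalues $\zeta^e$ for $e=4,2,1,\ 1,4,2,\ 6,5,3$, and
none of these eigenvalues is $1$.
\end{proof}

\section{Resolution by weighted blowups}\label{sec:res}

It remains to pass from the smooth locus to a resolution.

\begin{proposition}\label{res}
Let $X$ be a projective variety of dimension $n\geq3$ whose singular points are
all of type $\frac1r(1,\dots,1,a)$, where $r$ and $a$ may depend on the point.
There is a projective resolution $\hat X\to X$, which is an isomorphism over
$X^\circ$, such that
\begin{enumerate}
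\item $H^1(\hat X,\Theta)\to H^1(X^\circ,\Theta)$ is injective,
\item $R(\hat X)=R(X^\circ)$, provided that $r\leq n$ at every singular point.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the Main Theorem]
The variety $X_n$ is infinitesimally rigid by Lemma \ref{ext} and Proposition
\ref{smooth}. By Proposition \ref{sing} we may apply Proposition \ref{res} to
$X_n$, with $r=3\leq n$. Then Proposition \ref{smooth} gives
$H^1(\hat X_n,\Theta_{\hat X_n})=0$ and $\kappa(\hat X_n)=1$.
\end{proof}

\noindent{\bf The weighted blowup of $\frac1r(1,\dots,1,a)$}

\noindent
This is the quotient
\[
B:=\{(x,y,u)\in\CC^{n-1}\times\CC\times\CC \mid (x,y)\neq0\}/\CC^*
\]
by the action $\lambda(x,y,u)=(\lambda x,\lambda^ay,\lambda^{-r}u)$, together
with the proper morphism
\[
\beta\colon B\to\CC^n/\mu_r,\qquad [x,y,u]\mapsto[vx,v^ay],\quad
\text{where } v^r=u .
\]
It contracts $E:=\{u=0\}$ to the origin. Scaling $u$ to $1$ shows that it maps
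$B\setminus E$ isomorphically onto the complement of the origin.

\begin{rem}\label{alg}
The invariant monomials $x_1^{ar},\dots,x_{n-1}^{ar},y^r$ pull back to
$u^ax_1^{ar},\dots,u^ax_{n-1}^{ar},u^ay^r$. Therefore the normal variety $B$ maps
finitely and birationally to the blowup of the ideal they generate, i.e.\ $B$ is
the normalized blowup of this ideal. The ideal contains a power of the maximal
ideal, so on a projective variety $X$ with such a singular point it defines an
algebraic ideal sheaf, although the coordinates are only analytic. Thus the
weighted blowup of $X$ at this point is again a projective variety.
\end{rem}

\begin{lemma}\label{local}
\begin{enumerate}
\item If $a=1$, then $B$ is smooth. If $a>1$, then $B$ has a single singular
point, of type $\frac1a(1,\dots,1,b)$ with $b\equiv-r \pmod a$.
\item The divisor $D:=E\cap B^\circ$ of $B^\circ$ is smooth. Condition
\eqref{neg} holds, even for holomorphic sections, for $\sE=\Theta_{B^\circ}$. If
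$r\leq n$, it also holds for $\sE=\omega_{B^\circ}^{\otimes m}$, $m\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $V\subset B$ be the open set where the coordinates of weight $1$ do not all
vanish. These coordinates define a map $p\colon V\to P$ to a projective space,
which makes $V$ the total space of a vector bundle $\sV$:
\[
\begin{array}{llll}
a=1: & V=B, & P=\PP^{n-1}, & \sV=\hol(-r),\\[2pt]
a>1: & V=\{x\neq0\}, & P=\PP^{n-2}, & \sV=\hol(a)\oplus\hol(-r).
\end{array}
\]
In particular $V$ is smooth. If $a>1$, the rest of $B$ lies in the chart
$\{y\neq0\}$. Scaling $y$ to $1$ identifies this chart with $\CC^n/\mu_a$, where
$\mu_a$ acts on $(x,u)$ with weights $(1,\dots,1,-r)$. As $a$ and $r$ are
coprime, its only singular point is the origin $[0,1,0]$.

2) No smooth point of $B$ lies in $E\setminus V$. Hence $D$ is the subbundle
$\{u=0\}$ of $V$, that is, the zero section if $a=1$ and the total space of
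$\hol(a)$ if $a>1$. It is smooth, with normal bundle $N=p^*\hol(-r)|_D$.

Since $\hol(a)$ is globally generated, every point of $D$ lies on the image of a
section $\sigma\colon P\to D$ of $p$. So it is enough to show that
$(\sigma^*\sE)(-kr)$ has no non-zero sections, for every such $\sigma$ and every
$k\geq1$. The tangent sequence of $p$ pulls back to
\begin{equation}\label{tangent}
0\to\sV\to\sigma^*\Theta_V\to\Theta_P\to0 .
\end{equation}
Because $a<r$, the bundle $\sV(-kr)$ is a sum of line bundles of negative degree.
If $\dim P\geq2$, the Euler sequence of $P$ gives $H^0(P,\Theta_P(-kr))=0$, since
$kr\geq2$. If $\dim P=1$, then $a>1$ because $n\geq 3$. Hence $r\geq3$, and
$\Theta_P(-kr)=\hol(2-kr)$ has no sections either. This settles the case
$\sE=\Theta_{B^\circ}$.

Taking determinants in \eqref{tangent}, we find $\sigma^*\omega_V=\hol(r-n+1-a)$
in both cases. For $r\leq n$ this has degree $\leq0$, so
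$(\sigma^*\omega_V^{\otimes m})(-kr)$ has negative degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}]
We use induction on the sum of the orders $r$ over all singular points. If $X$ is
smooth, we take $\hat X=X$. Otherwise let $X'\to X$ be the weighted blowup of one
singular point. The variety $X'$ is projective by Remark \ref{alg}. By Lemma
\ref{local} (1), the point either disappears or is replaced by one of the same
kind and of order $a<r$. So the induction hypothesis provides a resolution
$\hat X\to X'$.

The smooth locus of $X'$ is the disjoint union of $X^\circ$ and the divisor $D$.
By Lemmas \ref{poles} and \ref{local} (2), the second of the restriction maps
\[
H^1(\hat X,\Theta)\to H^1((X')^\circ,\Theta)\to H^1(X^\circ,\Theta)
\]
is injective, and the first one is injective by induction. If all singular points
of $X$ have order at most $n$, the same is true for $X'$, and in the same way
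$R(\hat X)=R((X')^\circ)=R(X^\circ)$.
\end{proof}

\begin{rem}
For $r=3$ the procedure takes one step if $a=1$ and two steps if $a=2$. It
produces the toric blowup and the Danilov resolution used in \cite{BG20}.
Proposition \ref{res} also covers the types $\frac1r(1,\dots,1)$ and
$\frac1r(1,\dots,1,r-1)$, which are resolved by toric methods in \cite{BGK22}.
\end{rem}

\begin{thebibliography}{BGK22}

\bibitem[BC18]{BC18}
I.~Bauer and F.~Catanese, \emph{On rigid compact complex surfaces and manifolds},
Adv. Math. \textbf{333} (2018), 620--669.

\bibitem[BG20]{BG20}
I.~Bauer and C.~Gleissner, \emph{Fermat's cubic, Klein's quartic and rigid complex
manifolds of Kodaira dimension one}, Doc. Math. \textbf{25} (2020), 1241--1262;
arXiv:1912.09973.

\bibitem[BGK22]{BGK22}
I.~Bauer, C.~Gleissner and J.~Kotonski, \emph{On rigid manifolds of Kodaira
dimension 1}, arXiv:2212.05859 (2022).

\bibitem[BW74]{BW74}
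D.~Burns and J.~Wahl, \emph{Local contributions to global deformations of
surfaces}, Invent. Math. \textbf{26} (1974), 67--88.

\bibitem[Gro67]{Gro67}
A.~Grothendieck, \emph{Local cohomology} (notes by R.~Hartshorne), Lecture Notes
in Math. \textbf{41}, Springer, 1967.

\bibitem[Kol06]{Kol06}
J.~Koll\'ar, \emph{Non-quasi-projective moduli spaces}, Ann. of Math. (2)
\textbf{164} (2006), 1077--1096.

\bibitem[Sch71]{Sch71}
M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math.
\textbf{14} (1971), 17--26.

\bibitem[Wah75]{Wah75}
J.~Wahl, \emph{Vanishing theorems for resolutions of surface singularities},
Invent. Math. \textbf{31} (1975), 17--41.

\end{thebibliography}

\end{document}
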